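\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Pbar}{\overline{\mathcal{P}}}
\newcommand{\Psibar}{\overline{\Psi}}
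\newcommand{\MKSB}{\mathcal{M}^{\mathrm{KSB}}}
\newcommand{\lc}{\mathrm{lc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Df}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Construction}[theorem]{Construction}
\newtheorem{EG}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-elliptic surfaces and connected components]{Pseudo-elliptic surfaces and connected components of the moduli of stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
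Bejleri, Foster, Fernandez Herrero, Inchiostro, Makarova and Zhao showed that contracting the section of an elliptic surface of height $n$ over $\bP^1$ defines an open immersion into the moduli stack of stable surfaces, for $n=3$ and $n\geq 5$. For every $n\geq 3$, we extend this morphism to an open and closed immersion of a proper stack of Weierstrass equations on twisted curves. Their irreducible components are therefore connected components, and we show that these are normal local complete intersections, smooth only for $n=3$. In particular the component with $n=4$ is reduced, which answers their question. The main step is that the flips of La Nave do not change deformation functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable surfaces of volume $v$, in the sense of Koll\'ar and Shepherd-Barron (KSB), form a proper Deligne--Mumford stack $\MKSB_v$ \cite{KSB88,Kol23}. The usual way to explore it is to take a family of surfaces and compute its limits with the minimal model program. This describes the normalization of the closure of the family. It does not tell us whether the closure is normal, whether $\MKSB_v$ is reduced along it, or whether other components meet it. For that, one must control all deformations of every limit.

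In this paper we do so for the sequence of irreducible components introduced by Bejleri, Foster, Fernandez Herrero, Inchiostro, Makarova and Zhao in \cite{BFF}.

\subsubsection*{Moduli of Weierstrass fibrations}
Fix $n\geq 3$ and put $v=\frac{(n-2)^2}{n}$. Let $\cW_n^{\lc}$ be the stack of log canonical Weierstrass fibrations $X\to\bP^1$ whose section $S$ has $S^2=-n$. Contracting $S$ gives a stable surface of volume $v$ with a $\frac1n(1,1)$-singularity, called a \emph{pseudo-elliptic surface} of height $n$. This defines a morphism
\[
\Psi_n\colon \cW_n^{\lc}\longrightarrow \MKSB_v .
\]
By \cite[Theorem 1.1]{BFF}, it is an open immersion if $n\neq 4$. The same theorem shows that the stack $\cK_n$ of genus zero twisted stable maps of degree $n$ to $\overline{\mathcal M}_{1,1}$ is irreducible. The results of \cite{BFF} on the boundary concern the normalization of $\cK_n$ and the normalization $\Pbar_n$ of the closure of the image of $\Psi_n$.

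We compactify $\cW_n^{\lc}$ by allowing the equation $y^2=x^3+Ax+B$ to live on a twisted nodal curve $\cC$ of genus zero. Here $A$ and $B$ are sections of $L^4$ and $L^6$, for a line bundle $L$ of degree $n$. We call $(\cC,L,A,B)$ a \emph{Weierstrass datum}. The stable ones (Definition~\ref{def:datum}) form a proper Deligne--Mumford stack $\cQ_n$, which is one of the quasimap stacks of \cite{CCK15}. Our main theorem is the following.

\begin{theorem}[= Theorem \ref{thm:open} + Theorem \ref{thm:four} + Theorem \ref{thm:normal}]\label{thm:main}
Let $n\geq 3$ be any integer and let $v=\frac{(n-2)^2}{n}$.
\begin{enumerate}
\item The morphism $\Psi_n$ extends to an open and closed immersion
\[
\Psibar_n\colon \cQ_n\longrightarrow \MKSB_v .
\]
\item The stacks $\cQ_n$ and $\cK_n$ are irreducible, normal local complete intersections of dimension $10n-2$.
\end{enumerate}
In particular neither normalization above is needed, and $\Pbar_n\cong\cQ_n$ is a connected component of $\MKSB_v$, with its scheme structure and its automorphism groups.
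\end{theorem}

It is asked in \cite[Remarks 1.6 and 5.6]{BFF} whether $\MKSB_1$ is generically non-reduced along $\Pbar_4$. The second part of the next corollary gives the answer.

\begin{Cor}
\leavevmode
\begin{enumerate}
\item A stable surface which is deformation equivalent to a pseudo-elliptic surface of height $n$ arises from a unique stable Weierstrass datum by Construction~\ref{con:iterate}. In particular, it is a limit of pseudo-elliptic surfaces.
\item The stack $\MKSB_1$ is reduced at every point of $\Pbar_4$, and it is smooth of dimension $38$ along the image of $\Psi_4$.
\end{enumerate}
\end{Cor}

Weierstrass data also provide local equations for the component. These show that its singularities are not always mild.

\begin{theorem}[= Proposition \ref{prop:sing}]\label{thm:sing}
The stack $\Pbar_n$ is smooth if and only if $n=3$. The reducible surfaces form a normal crossing divisor in $\Pbar_3$. For $n\geq 22$, the stack $\Pbar_n$ is not log canonical.
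\end{theorem}

\begin{Remark}
The number $v$ is the least volume of a normal stable surface with $p_g=n-1$ \cite{Liu17,Che23}. One might hope that $\Pbar_n$ contains all stable surfaces with $K^2=v$, $p_g=n-1$ and $q=0$. This is false in general: Example~\ref{eg:35} gives another connected component for $n=35$. We make no claim about the scheme structure of the moduli stacks of pairs $(X,cS)$, which are also studied in \cite{BFF}.
\end{Remark}

The proof runs as follows. The Weierstrass model of a stable datum becomes a stable surface after a sequence of flips and one contraction. We write each step, in families, as a variation of quotients of a hypersurface by $\Gm$. The two sides of the step are then open in a common Artin stack. The degrees occurring in the tangent complex of this stack avoid those occurring in the local cohomology of the two removed loci, so both sides have the same deformations. The only exception is the contraction for $n=4$. There a residue argument shows that the extra local deformation does not globalize in codimension one, and a purity argument does the rest.

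\subsubsection*{Prior and related works}
The closest earlier work is \cite{BFF}. The flips are due to La Nave \cite{LN02}, and the shape of the limits, as trees of pseudo-elliptic surfaces obtained by flipping and then contracting the section, is known from \cite{LN02,AB21,Inc20,BFF}. Inchiostro and Zhao \cite{IZ25}, building on \cite{ISZ25}, describe limits of pairs with a small coefficient on the section as Weierstrass fibrations over twisted curves. The irreducibility of $\cK_n$ in \cite{BFF} rests on \cite{AB23}. What we add is the deformation theory of the stable limits, the case $n=4$, and the local structure of the moduli stacks.

The description of flips by variation of quotients is taken from \cite{Tha96}. Our degree bound is an elementary case of the argument behind the quantization theorem \cite{Tel00,HL15}. For other comparisons of deformation functors by invariant theory, see \cite{CK12}.

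\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:data} studies Weierstrass data and proves Theorem~\ref{thm:main}(2). In Section~\ref{sec:limits} we construct $\Psibar_n$. Theorem~\ref{thm:main}(1) is proved in Section~\ref{sec:local} for $n\neq4$, and in Section~\ref{sec:four} for $n=4$. Section~\ref{sec:examples} contains Theorem~\ref{thm:sing} and the example with $n=35$.

\section{Preliminaries on stable surfaces and deformations}\label{sec:prelim}

We work over $\bC$. Weighted projective stacks are denoted by $\sP(d_0,\dots,d_l)$. For a $\bZ$-graded ring $D$, we write $\cO(j)$ for the line bundle on $[\Spec D/\Gm]$ whose space of sections is $D_j$. We abbreviate semi-log canonical to slc, and local complete intersection to lci.

\subsection{Covering stacks}
A \emph{stable surface} is a connected projective slc surface $Y$ with $K_Y$ ample. Its \emph{covering stack} is $[\Spec_Y(\bigoplus_{j\in\bZ}\omega_Y^{[j]})/\Gm]$.

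\begin{theorem}[{\cite[Theorem 5.3.6]{AH11}; see also \cite[\S3]{Hac04}}]\label{thm:AH}
Passing to covering stacks identifies the families parametrized by $\MKSB$ with the flat proper families of Deligne--Mumford stacks whose fibers are covering stacks of stable surfaces.
\end{theorem}

\begin{Def}
A two-dimensional Deligne--Mumford stack $\cY$ is \emph{admissible} if it is \'etale locally slc and lci, only finitely many of its points have a nontrivial stabilizer, and every stabilizer acts faithfully on the fiber of $\omega_\cY$.
\end{Def}

Suppose that $\cY$ is admissible, proper and connected, with coarse space $Y$. The map $\cY\to Y$ is an isomorphism off a finite set, so $Y$ is slc and $\omega_\cY^j$ pushes forward to $\omega_Y^{[j]}$. By faithfulness the $\Gm$-torsor of $\omega_\cY$ is an algebraic space, so it equals $\Spec_Y\bigoplus_j\omega_Y^{[j]}$. Hence, if $K_Y$ is ample, $Y$ is stable and $\cY$ is its covering stack. Admissibility and ampleness are open conditions in flat proper families.

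\subsection{Deformations}
Let $\cX$ be an algebraic stack with an effective Cartier divisor $\cS$, possibly empty. We write $\Df(\cX,\cS)$ for the functor sending a local Artinian $\bC$-algebra to the groupoid of flat deformations of the pair. If $\cX=\cU\cup\cU'$ is an open cover, then
\begin{equation}\label{eq:glue}
\Df(\cX,\cS)=\Df(\cU,\cS)\times_{\Df(\cU\cap\cU',\cS)}\Df(\cU',\cS),
\end{equation}
where $\cS$ also denotes its restrictions. A family over a pointed scheme $(T,0)$ is \emph{universal} if it identifies the completion of $T$ at $0$ with the deformation functor of its central fiber.

\begin{theorem}[{\cite[Theorem 1.4]{Ols06}}]\label{thm:olsson}
Let $\cX\to\Theta$ be a flat representable morphism of algebraic stacks with perfect cotangent complex, and let $\bT$ be the dual complex. Let $\Lambda'\to\Lambda$ be a surjection of local Artinian algebras with kernel $\bC$, and let $\cX_\Lambda\to\Theta_\Lambda$ be a flat deformation. The obstruction to lifting it over $\Theta_{\Lambda'}$ lies in $H^2(\cX,\bT)$. If it vanishes, the liftings form a torsor under $H^1(\cX,\bT)$, and each has automorphism group $H^0(\cX,\bT)$.
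\end{theorem}

These structures are compatible with restriction to open substacks. To compare the groups on a stack and on an open substack, we use the following bound.

\begin{Lemma}\label{lem:weights}
Let $Q=\Lambda[x_1,\dots,x_p,y_1,\dots,y_q]$ be a graded polynomial ring over a ring $\Lambda$, with $\deg x_i>0>\deg y_j$. Let $g\in Q$ be a homogeneous nonzerodivisor with $\deg g\geq0$. Let $D$ be a flat graded $Q/(g)$-algebra, generated by elements of degree zero. Then $H^*_{(x)}(D)$ is concentrated in degrees $\leq\deg g-\sum\deg x_i$, and $H^*_{(y)}(D)$ is concentrated in degrees $\geq-\sum\deg y_j$.
\end{Lemma}

\begin{proof}
The module $H^*_{(x)}(Q)$ has a basis of Laurent monomials in which every $x_i$ has a negative exponent and every $y_j$ a nonnegative one. The symmetric statement holds for $H^*_{(y)}(Q)$. The sequence $0\to Q(-\deg g)\to Q\to Q/(g)\to0$ gives the bounds for $Q/(g)$. Local cohomology commutes with flat base change, and tensoring with $D$ creates no new degrees.
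\end{proof}

\section{Elliptic surfaces over twisted curves}\label{sec:data}

Twisted curves are unpointed, balanced and of genus zero \cite{AV02}. Thus the stack structure is confined to the nodes, where the curve is $[\{ab=0\}/\mu_r]$ with weights $(1,-1)$. Twisted curves form a smooth algebraic stack of dimension $-3$, in which the singular curves form a normal crossing divisor and the curves with $k$ nodes have codimension $k$ \cite{Ols07}.

\subsection{Weierstrass data}

\begin{Def}\label{def:datum}
A \emph{Weierstrass datum} of height $n$ over a scheme $T$ consists of a family of twisted curves $\cC\to T$, a line bundle $L$ of degree $n$ on the fibers, and sections $A\in H^0(L^4)$ and $B\in H^0(L^6)$. On each geometric fiber we require that the stabilizers act faithfully on $L$, and that $A$ and $B$ have finitely many common zeros, none of them a node. The datum is \emph{stable} if, on each geometric fiber, $\omega_\cC\otimes L$ has positive degree on every component, and
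\begin{equation}\label{eq:lc}
\min\{3\ord_pA,\ 2\ord_pB\}\leq12\quad\text{at every smooth point }p.
\end{equation}
We write $\fQ_n$ for the stack of Weierstrass data and $\cQ_n$ for the open substack of stable ones.
\end{Def}

Stable data are exactly the $\varepsilon$-stable quasimaps to $\overline{\mathcal M}_{1,1}=\sP(4,6)\subset[\bA^2/\Gm]$ for $\varepsilon=1$. So $\cQ_n$ is a proper Deligne--Mumford stack by \cite[Theorem 2.7]{CCK15}. The stack $\cK_n$ is another open substack of $\fQ_n$. The stack $\cW_n^{\lc}$ is the open locus in $\cQ_n$ where $\cC$ is smooth and $4A^3+27B^2$ is not identically zero.

The \emph{Weierstrass model} of a datum is the hypersurface
\[
\cV=\{y^2=x^3+Axz^4+Bz^6\}
\]
in the $\sP(2,3,1)$-bundle over $\cC$ on which $x,y,z$ take values in $L^2,L^3,\cO$. The projection $f\colon\cV\to\cC$ is flat and representable, with integral fibers of genus one. It is smooth along the section $\cS=\{z=0\}$, whose conormal bundle is $L$. Conversely, every such fibration with a section arises from a unique $(L,A,B)$; see \cite[II.5]{Mir89}. We have
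\[
\omega_{\cV/T}=f^*(\omega_{\cC/T}\otimes L),\qquad Rf_*\cO_\cV(-\cS)=L^{-1}[-1].
\]

\begin{Lemma}\label{lem:admissible}
The Weierstrass model of a stable datum over $\bC$ is admissible.
\end{Lemma}

\begin{proof}
It is clearly lci. Near a smooth or nodal fiber, the restriction of $\cV$ to each branch of $\cC$ forms an slc pair with that fiber, by inversion of adjunction. So $\cV$ is slc there. The other fibers lie over smooth points $p$. If the discriminant is not identically zero near $p$, then \eqref{eq:lc} says that $\cV$ is log canonical over $p$ \cite[Remark 3.5]{BFF}. Otherwise $A=-3e^2$ and $B=2e^3$ with $\ord_pe\in\{1,2\}$. The equation becomes $y^2=(x-e)^2(x+2e)$, a pinch point or a degenerate cusp, and both are slc.

The stabilizer of a node acts faithfully on $L$. So it acts faithfully on the integral fiber, and freely off a finite set. It acts trivially on $\omega_\cC$, so each of its subgroups acts faithfully on $\omega_\cC\otimes L$.
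\end{proof}

The next lemma adapts the argument of \cite{BHPS13} used in \cite[Proposition 4.8]{BFF}.

\begin{Lemma}\label{lem:fibration}
For a stable datum over $\bC$, taking Weierstrass models is an equivalence from deformations of the datum to $\Df(\cV,\cS)$.
\end{Lemma}

\begin{proof}
Identify $\cC$ with $\cS$, so that $f$ is a retraction. Let $(\cV_\Lambda,\cS_\Lambda)$ be a deformation. Then $\cS_\Lambda$ is a family of twisted curves. Any retraction $\cV_\Lambda\to\cS_\Lambda$ lifting $f$ is flat by the fiberwise criterion, so it is the Weierstrass model of a unique datum. It therefore suffices to show that $f$ lifts uniquely to a retraction.

We argue by induction along surjections $\Lambda'\to\Lambda$ with kernel $\bC$. The map is already given on the closed substack $\cV_\Lambda\cup\cS_{\Lambda'}$ of $\cV_{\Lambda'}$, whose ideal is $\cO_\cV(-\cS)$ and has square zero. The obstruction to extending it, and the ambiguity, lie in
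\[
\Ext^i(f^*\Omega_\cC,\cO_\cV(-\cS))=\Ext^{i-1}(\Omega_\cC,L^{-1})
\]
for $i=1$ and $i=0$ respectively. The group with $i=0$ is zero. An element of $\Hom(\Omega_\cC,L^{-1})$ restricts on each component to an $L^{-1}$-valued vector field vanishing at the nodes. This is a section of the restriction of $(\omega_\cC\otimes L)^{-1}$, so it is zero by stability.
\end{proof}

\subsection{Local structure of the moduli of Weierstrass data}
On a twisted curve of genus zero, a line bundle of nonnegative multidegree can have nonzero $H^1$. We bound this group.

\begin{Lemma}\label{lem:h1}
Let $M$ be a line bundle on a twisted curve, with nonnegative degree on every component. Let $k_M$ be the number of nodes whose stabilizer acts nontrivially on $M$. Then $h^1(M)\leq\max\{0,k_M-2\}$.
\end{Lemma}

\begin{proof}
Normalize these $k_M$ nodes, and call the resulting connected components \emph{pieces}. The cohomology does not change, since the fibers of $M$ at these nodes have no invariants. On the two branches of such a node, $M$ has ages $\theta$ and $1-\theta$ with $0<\theta<1$. Here ages are normalized so that pushing forward to the coarse space of a component $u$ lowers the degree by the sum $\theta_u$ of the ages on $u$.

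Let $Z$ be a piece and $\theta_Z=\sum_{u\subset Z}\theta_u$. The pushforward of $M|_Z$ to the coarse space is a line bundle $N$, of degree at least $-\lfloor\theta_u\rfloor$ on each $u$. Subtracting smooth points gives $N'\subset N$ of degree exactly $-\lfloor\theta_u\rfloor$ on each $u$, and $h^1(N)\leq h^1(N')$. Either $N'$ is trivial or it has no sections. By Riemann--Roch,
\begin{equation}\label{eq:piece}
h^1(M|_Z)\leq\max\{0,\lfloor\theta_Z\rfloor-1\}.
\end{equation}
Suppose $h^1(M)>0$, so that $k_M>0$. The pieces form a tree, so some piece $Z$ meets exactly one normalized node. It has $0<\theta_Z<1$ and contributes nothing. As $\sum_Z\theta_Z=k_M$, summing \eqref{eq:piece} over the pieces that do contribute gives $h^1(M)<k_M-1$.
\end{proof}

\begin{theorem}\label{thm:normal}
The stack $\fQ_n$ is irreducible, normal and lci of dimension $10n-2$. It is smooth where $\cC$ has at most one node, and the complement of this locus has codimension at least two. The same holds for $\cQ_n$ and $\cK_n$.
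\end{theorem}

\begin{proof}
Let $\fP$ be the stack of pairs $(\cC,L)$ with $\deg L=n$. It is smooth of relative dimension $-1$ over the stack of twisted curves. So it is smooth of dimension $-4$, and every pair deforms to $(\bP^1,\cO(n))$. In particular $\chi(L^4\oplus L^6)=10n+2$.

Fix a datum with $k$ nodes and put $h=h^1(L^4\oplus L^6)$. Let $(U,0)\to\fP$ be a small smooth chart at $(\cC,L)$. For $j=4,6$, the derived pushforward of $L^j$ to $U$ is represented by a matrix $\phi_j\colon\cO_U^{h^0(L^j)}\to\cO_U^{h^1(L^j)}$ with $\phi_j(0)=0$. Hence $\fQ_n\times_\fP U$ is open in
\begin{equation}\label{eq:local}
\{\phi_4A=0,\ \phi_6B=0\}\ \subset\ U\times\bA^{10n+2+h},
\end{equation}
which is defined by $h$ equations. So every component of $\fQ_n$ has dimension at least $10n-2$, and $\fQ_n\to\fP$ is smooth where $h=0$.

On each component of $\cC$ one of $A,B$ is nonzero, so $L$ has nonnegative multidegree. At each node one of $A,B$ is nonzero, so $k_{L^4}+k_{L^6}\leq k$. Lemma~\ref{lem:h1} gives $h\leq\max\{0,k-2\}$. The locus in $\fQ_n$ with given $k$ and $h$ therefore has dimension at most
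\[
(-4-k)+(10n+2+h)\ \leq\ 10n-2-\min\{k,2\}.
\]
It follows that \eqref{eq:local} is a complete intersection along $\fQ_n$, that the irreducible locus $k=0$ is dense, and that the locus $k\geq2$ has codimension at least two. If $k\leq1$ then $h=0$, so $\fQ_n$ is smooth there. Serre's criterion gives normality.
\end{proof}

\section{From Weierstrass data to KSB limits}\label{sec:limits}

Fix a point of $\cQ_n$, and an affine \'etale neighborhood $(T,0)$ carrying the datum $(\cC,L,A,B)$. We replace $T$ by a smaller \'etale neighborhood whenever needed. A subscript $0$ on a family denotes its central fiber.

\subsection{Rooting the dual tree}
The \emph{weight} of a vertex $u$ of the dual tree of $\cC_0$ is the degree of $\omega_{\cC_0}\otimes L$ on the component $\cC_u$:
\[
\wt(u)=\#\{\text{edges at }u\}-2+\deg L|_{\cC_u}>0.
\]
Each edge cuts the tree into two \emph{branches}, whose $L$-degrees add up to $n$. The weights in a branch add up to its degree minus one. So every branch has degree greater than one, and a branch properly contained in another has strictly smaller degree.

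Orient each edge towards the branch of larger degree, arbitrarily in case of a tie, and choose a sink. All branches hanging off the sink have degree at most $n/2$. We call the sink \emph{central}. If one of these branches has degree exactly $n/2$, we also call its vertex adjacent to the sink central. Every other vertex $u$ has a \emph{parent}, its neighbor in the direction of the center. Let $n_u$ be the degree of the branch consisting of $u$ and its descendants. For central $u$ put $n_u=n/2$. Then
\begin{equation}\label{eq:monotone}
1<n_{u'}<n_u\qquad\text{whenever $u'$ is a child of $u$.}
\end{equation}

\subsection{Equations for the base curve}
The next lemma does not assume stability.

\begin{Lemma}\label{lem:curves}
Let $(\cC,L,A,B)$ be a Weierstrass datum of height $n$ over $(T,0)$.

\smallskip
\noindent\textup{(I)} Let $E\subset\cC_0$ be a leaf, with $\deg L|_E=m/r>1$ in lowest terms. Then there are a morphism $\rho\colon\cC\to\cC'$ of families of twisted curves, an affine open $C^\circ\subset\cC'$, an \'etale map $s\colon C^\circ\to\bA^1_T$ whose zero locus is a section $P$ of $\cC'\to T$, and $t\in\cO(T)$ with $t(0)=0$, such that the following holds. Put
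\[
g=ab-t,\qquad R=\cO(C^\circ)[w,a,b]/(wb^r-s,\ g),\qquad\deg(w,a,b)=(r,1,-1).
\]
Then $\rho$ is an isomorphism away from $P$, we have $\rho^{-1}(C^\circ)=[(\Spec R\setminus V(w,a))/\Gm]$, and $E=\cC_0\cap\{b=0\}$. Moreover $L=\rho^*L'(-m\{b=0\})$ for a line bundle $L'$ which is trivial on $C^\circ$, so that $L=\cO(m)$ over $C^\circ$.

\smallskip
\noindent\textup{(II)} Suppose that $\cC_0$ is smooth, or has two components of degree $n/2$. Write $n/2=m/r$ in lowest terms. Then there is $t\in\cO(T)$ such that, with
\[
g=ab-tw^{2/r},\qquad R=\cO(T)[w,a,b]/(g),\qquad\deg(w,a,b)=(r,1,1),
\]
we have $\cC=[(\Spec R\setminus V(w,a,b))/\Gm]$ and $L=\cO(m)$.

\smallskip
In both cases $A\in R_{4m}$ and $B\in R_{6m}$.
\end{Lemma}

\begin{proof}
A leaf whose node has index $r$ is isomorphic to $\sP(r,1)$. The stabilizer acts faithfully on $\cO(m)$ exactly when $\gcd(m,r)=1$. So the index of the node on a leaf is the denominator of its degree.

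(I) Remove $E$ from $\cC_0$, and forget the stack structure at the attaching point $P_0$. Let $(\cC',P)\to T'$ be a versal deformation of the resulting pointed curve, with $T'$ smooth. Choose $C^\circ$ and $s$ with $C^\circ_0$ irreducible. The formulas in the statement define a family over $T'\times\bA^1_t$. It is smooth on the chart $a\neq0$, and \'etale over $[\{ab=t\}/\mu_r]$ on the chart $w\neq0$. So it is a family of twisted curves with central fiber $\cC_0$.

First order deformations of $\cC_0$ are generated by smoothing nodes and by moving nodes on components. The leaf $E$ has no moduli, $t$ smooths its node, and $T'$ accounts for everything else. Thus the map from $T'\times\bA^1$ to the stack of twisted curves is smooth at our point, and $\cC$ is a pullback of this family.

The bundle $L(m\{b=0\})$ is trivial on $E$, so on the central fiber it comes from $\cC'_0$. Extend that bundle to a bundle $L'$ on $\cC'$. Since $H^1(\cO_{\cC_0})=0$, we get $L(m\{b=0\})\cong\rho^*L'$ after shrinking $T$. Finally shrink $C^\circ$ to trivialize $L'$.

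(II) If $\cC_0$ is smooth, then $\cC=\bP^1_T$ and we take $t=1$. Otherwise, the family $\{g=0\}\subset\sP(r,1,1)$ over $\bA^1_t$ is versal for $\cC_0$, as above. In both cases $L$ and $\cO(m)$ have the same multidegree, so they agree after shrinking $T$.

By Lemma~\ref{lem:weights}, the local cohomology of $R$ along the removed locus lies in negative degrees. So the sections of $\cO(j)$ on the complement are $R_j$ for $j\geq0$. This gives the last claim.
\end{proof}

\subsection{The flips and the contraction}
We treat both cases of Lemma~\ref{lem:curves} together. Let $R_+\subset R$ be the ideal generated by those of $w,a,b$ which have positive degree. It contains $A$ and $B$.

\begin{Construction}\label{con:step}
Consider the stack
\[
\fH=\big[\Spec\big(R[x,y,z]/(y^2-x^3-Axz^4-Bz^6)\big)\big/\Gm^2\big].
\]
The first grading extends that of $R$ by $\deg(x,y,z)=(2m,3m,0)$. The second is zero on $R$ and has $\deg(x,y,z)=(2,3,1)$. The open locus where $R_+\neq0$ and $(x,y,z)\neq0$ is the Weierstrass model $\cV$ in case (II), and the part of $\cV$ over $C^\circ$ in case (I). Let
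\[
\cN=\{z\neq0,\ (R_+,x,y)\neq0\}\subset\fH .
\]
Setting $z=1$, this is the stacky Proj of the nonnegative part of $R[x,y]/(y^2-x^3-Ax-B)$. So it is proper over the spectrum of $R[x,y]_0$.

In case (II) we put $\cV^+=\cN$ and $\cS^+=\varnothing$. Thus $\cV^+$ is a complete intersection of degrees $(2,6m)$ in $\sP(r,1,1,2m,3m)\times T$.

In case (I), the sections $A'=b^{4m}A$ and $B'=b^{6m}B$ define a datum $(\cC',L',A',B')$. Let $(\cV',\cS')$ be its Weierstrass model. We have $R[x,y]_0=\cO(C^\circ)[x',y']$ with $x'=b^{2m}x$ and $y'=b^{3m}y$. This gives a proper morphism $\cN\to(\cV'\setminus\cS')|_{C^\circ}$, which is an isomorphism away from the center $\{s=t=x'=y'=0\}$. Gluing $\cN$ to the complement of the center, we get a proper morphism $\cV^+\to\cV'$, a weighted blow-up. Let $\cS^+$ be the preimage of $\cS'$. The part of $\cV^+$ over $C^\circ$ is the open substack $\cN\cup\{b\neq0,\ (x,y)\neq0\}$ of $\fH$.
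\end{Construction}

In both cases $\cV^+$ is a Deligne--Mumford stack, proper over $T$. Case (I) is the flip of La Nave, and case (II) is the contraction of the section. To isolate the locus where they take place, put
\[
D=R[\zeta,\xi]\Big[\frac1{\xi\,(3\xi^2-2\xi+A\zeta^4)}\Big]\Big/\big(\xi^3-\xi^2+A\zeta^4\xi+B\zeta^6\big),\qquad\deg(\zeta,\xi)=(-m,0),
\]
and $\fD=[\Spec D/\Gm]$. We call each of the variables $w,a,b,\zeta$ \emph{positive} or \emph{negative} according to its degree. Let $\fD^-$ be the open locus where some positive variable is nonzero, and $\fD^+$ the open locus where some negative variable is nonzero.

\begin{Lemma}\label{lem:chart}
\leavevmode
\begin{enumerate}
\item The ring $D$ is \'etale over $\cO(T)[w,a,b,\zeta]/(g)$, and is generated over it by elements of degree zero. This \'etale map is an isomorphism over the locus where all positive variables vanish, and over the locus where all negative variables vanish.
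\item The stacks $\cV$ and $\cV^+$ have a common open substack $\cU\supset\cV\setminus\cS$, and there are open covers
\[
\cV=\cU\cup\fD^-,\qquad\cV^+=\cU\cup\fD^+,\qquad\text{with}\quad\cU\cap\fD^\pm=\fD^-\cap\fD^+ .
\]
The divisors $\cS$ and $\cS^+$ agree on $\cU$, and are cut out by $\zeta$ on $\fD^\pm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We obtain $D$ by base change along $s$, in case (I), and then by adjoining a simple root $\xi$ of a cubic. On either locus we have $A\zeta^4=B\zeta^6=0$, which forces $\xi=1$. In case (I) we also have $s=wb^r=0$ there, and the map $s$ is an isomorphism over $0$.

(2) On $\{xy\neq0\}\subset\fH$, use the second torus to set $y/x=1$. The remaining coordinates are $\xi=x^3/y^2$ and $\zeta=zx/y$, and this identifies $\fD$ with an open substack of $\fH$. In case (I) take
\[
\cU=\cV\setminus\{b=z=0\}=\cV^+\setminus\{w=a=0\},
\]
and in case (II) take $\cU=\cV\setminus\{z=0\}=\cV^+\setminus\{w=a=b=0\}$. On each removed locus we have $Az^4=Bz^6=0$ and $y^2=x^3\neq0$, so it lies in $\fD$. The descriptions in Construction~\ref{con:step} give $\fD\cap\cV=\fD^-$ and $\fD\cap\cV^+=\fD^+$, and the claims follow.
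\end{proof}

\begin{Construction}\label{con:iterate}
Return to the stable datum over $T$. Order its $N$ non-central vertices so that children come before parents, and contract them one at a time using case (I). This gives data with Weierstrass models $\cV^{(0)},\dots,\cV^{(N)}$. Each step adds the degree of a leaf to that of its parent, so case (II) applies to the last datum. In the step that treats a vertex $u$, central or not, we have $m/r=n_u$.

We define proper morphisms $\cX^{(i)}\to\cV^{(i)}$ which are isomorphisms away from $\{x=y=0\}$, starting from $\cX^{(0)}=\cV^{(0)}$. Apply Lemma~\ref{lem:chart} to $\cV^{(i)}$, and let $\cU^{(i)}\subset\cX^{(i)}$ be the preimage of $\cU$. The locus $\{x=y=0\}$ does not meet $\fD$. So
\begin{equation}\label{eq:covers}
\cX^{(i)}=\cU^{(i)}\cup\fD^-,\qquad\text{and we put}\qquad\cX^{(i+1)}=\cU^{(i)}\cup\fD^+,
\end{equation}
glued along $\fD^-\cap\fD^+$. The morphism $\cX^{(i+1)}\to(\cV^{(i)})^+$ is proper, as one checks over $\cU$ and over $\fD^+$. For $i<N$, its composite with the weighted blow-up is the required morphism to $\cV^{(i+1)}$. Let $\cS^{(i)}\subset\cX^{(i)}$ be the preimage of the section, and put
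\[
\cY=\cX^{(N+1)},\qquad\cS^{(N+1)}=\varnothing .
\]
All the $\cX^{(i)}$ are proper over $T$. They are flat with lci fibers by Lemma~\ref{lem:chart}(1).
\end{Construction}

\subsection{Stability}

\begin{Prop}\label{prop:stable}
The fiber $\cY_0$ is the covering stack of a stable surface $Y$, whose irreducible components $Y_u$ correspond to the vertices $u$. At most one non-Gorenstein point of $Y$ lies on a single component. With $c_u=1-1/n_u$, we have
\begin{equation}\label{eq:volume}
(K_Y|_{Y_u})^2=c_u\wt(u)+\sum_{u'\text{ child of }u}(n_{u'}-1)(c_u-c_{u'}).
\end{equation}
\end{Prop}

\begin{proof}
We work on central fibers.

\emph{Admissibility.} By Lemma~\ref{lem:admissible}, it suffices to examine the points of $\fD^+\setminus\fD^-$ in each step. In case (I) they form a curve $\sP(1,m)$ with coordinates $b,\zeta$. The surface is a smooth scheme along this curve except at the point $b=0$, where it is \'etale over
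\[
[\{ab=0\}/\mu_m],\qquad\text{with weights $(r,1,-1)$ on }(w,a,b).
\]
In case (II) there is a single new point. There the surface is \'etale over $[\{g=0\}/\mu_m]$ with weights $(r,1,1)$, and $\{g=0\}\subset\bA^3$ is smooth, an $A_1$-singularity, or a union of two planes. In both cases $\mu_m$ acts freely off the origin. It acts with weight $r$ on the generator $dw\wedge da\wedge db/dg$ of the dualizing sheaf, and $\gcd(m,r)=1$. So every $\cX^{(i)}_0$ is admissible. Apart from the point created in case (II), every stacky point lies on two components.

\emph{The components.} Consider the step of type (I) for a vertex $u$. In $\fD$ the component of $u$ is $\{b=0\}$, where $\zeta$ is the only negative variable. So on coarse spaces the step contracts the section $S_u$ of this component to a point. The component then misses the remaining section and is not modified again. The component of the parent is $\{a=0\}$, where $w$ is the only positive variable. There the step extracts the curve $\Gamma_u=\{w=0\}$ from the point of the section over the node. Likewise, the step of type (II) contracts the sections $S_u$ of the central components. In particular $\cY_0$ is connected.

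Thus, if $V_u$ is the coarse space of the component of $\cV^{(0)}_0$ over $\cC_u$, there are birational morphisms
\[
V_u\xleftarrow{\ \sigma\ }Z_u\xrightarrow{\ \pi\ }Y_u .
\]
Here $Z_u$ is the component just before the step for $u$. The map $\sigma$ contracts the disjoint curves $\Gamma_{u'}$ for the children $u'$ of $u$, and $\pi$ contracts $S_u$. The surface $Z_u$ has quotient singularities along these curves.

\emph{Intersection numbers.} In both cases, adjunction shows that the dualizing sheaf of $\fD^\pm$ is $\cO(m-r)$, while the section has class $\cO(-m)$. In case (I), $\cO(1)$ has degree $-1/m$ on the extracted curve, and this curve is cut out on its component by a section of $\cO(r)$. Let $K$ be the restriction to $Z_u$ of the canonical class of the whole surface. The steps between those for a child $u'$ and for $u$ do not affect a neighborhood of $\Gamma_{u'}$. Hence
\[
K\cdot\Gamma_{u'}=-c_{u'},\qquad S_u\cdot\Gamma_{u'}=1,\qquad\Gamma_{u'}^2=-\frac1{n_{u'}},\qquad(K+c_uS_u)\cdot S_u=0 .
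\]
The last equality shows that $H:=\pi^*(K_Y|_{Y_u})$ equals $K+c_uS_u$. The canonical class of $\cV^{(0)}_0$ restricts on $V_u$ to $\wt(u)F$, where $F$ is a general fiber. The pullback of this class differs from $K$ by multiples of the $\Gamma_{u'}$, which the numbers above determine. We get
\[
H\equiv\wt(u)F+\sum_{u'}(n_{u'}-1)\Gamma_{u'}+c_uS_u ,
\]
with all coefficients positive.

\emph{Ampleness.} We have $H\cdot S_u=0$ and $H\cdot F=c_u$. By \eqref{eq:monotone}, $H\cdot\Gamma_{u'}=c_u-c_{u'}>0$. This proves \eqref{eq:volume} and $H^2>0$. Any other irreducible curve is either horizontal, and then meets $F$, or is the proper transform of a fiber of $V_u$, and then meets $S_u\cup\bigcup\Gamma_{u'}$. So $H$ is positive on it. By the Nakai--Moishezon criterion, $K_Y$ is ample on each $Y_u$.
\end{proof}

\begin{Prop}\label{prop:morphism}
The families $\cY\to T$ glue to a morphism $\Psibar_n\colon\cQ_n\to\MKSB_v$ which extends $\Psi_n$.
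\end{Prop}

\begin{proof}
After shrinking $T$, Proposition~\ref{prop:stable} and Theorem~\ref{thm:AH} give a morphism $T\to\MKSB$. Let $T^*\subset T$ be the preimage of $\cW_n^{\lc}$, which is dense by Theorem~\ref{thm:normal}. Over $T^*$ all the functions $t$ are invertible, so the steps of type (I) are isomorphisms. There the coarse space of $\cY$ contains $\cV\setminus\cS$ with a complement which is finite over $T^*$. So does the family defining $\Psi_n$. Both families are therefore the relative Proj of the algebra of relative pluricanonical forms on $\cV\setminus\cS$, and they are canonically isomorphic.

For two charts $T$ and $T'$, the overlap $T\times_{\cQ_n}T'$ is normal by Theorem~\ref{thm:normal}. The scheme of isomorphisms between the two families is finite over it, since $\MKSB_v$ is separated. So the canonical isomorphism on the dense open subset extends uniquely. Uniqueness gives the cocycle condition.
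\end{proof}

\section{Local study of the morphism \texorpdfstring{$\Psibar_n$}{Psi}}\label{sec:local}

We now show that the steps of Construction~\ref{con:iterate} preserve deformation functors. In the next proposition $\fD$, $\fD^\pm$ and $D$ denote central fibers, and all deformations are those of pairs with the divisor $\{\zeta=0\}$.

\begin{Prop}\label{prop:window}
The restriction $\Df(\fD)\to\Df(\fD^-)$ is an equivalence. So is $\Df(\fD)\to\Df(\fD^+)$, except in case \textup{(II)} with $n=4$.

In the exceptional case, the restriction is fully faithful on first order deformations. Its essential image consists of the deformations $g+\epsilon g_1=0$ of $\fD^+$ for which $g_1$ vanishes at the point $w=a=b=0$.
\end{Prop}

\begin{proof}
Let $\Theta=[\Spec\bC[\zeta]/\Gm]$. The morphism $\fD\to\Theta$ is flat and representable. Let $\fD'\subset\fD$ be open. Deforming the pair $(\fD',\{\zeta=0\})$ amounts to deforming $\fD'$ together with the line bundle $\cO(-m)$ and its section $\zeta$. In characteristic zero, the $m$-th root $\cO(-1)$ then lifts uniquely. So $\Df(\fD')$ is the functor of flat deformations of $\fD'\to\Theta$.

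By Theorem~\ref{thm:olsson} and Lemma~\ref{lem:chart}(1), this functor is controlled by the cohomology on $\fD'$ of the complex
\[
\bT=\Big[\cO(\deg w)\oplus\cO(\deg a)\oplus\cO(\deg b)\xrightarrow{\ (\partial_wg,\,\partial_ag,\,\partial_bg)\ }\cO(\deg g)\Big],
\]
placed in degrees $0$ and $1$. Let $I^\pm\subset D$ be the ideal of the complement of $\fD^\pm$. Thus $I^-$ is generated by the positive variables and $I^+$ by the negative ones. The fiber of $R\Gamma(\fD,\cO(j))\to R\Gamma(\fD^\pm,\cO(j))$ is the degree $j$ part of $R\Gamma_{I^\pm}(D)$. Lemma~\ref{lem:weights} gives the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & \text{degrees in }H^*_{I^-}(D) & \text{twists }j\text{ in }\bT & \text{degrees in }H^*_{I^+}(D)\\ \hline
\text{(I)} & \leq-r-1 & r,\ 1,\ -1,\ 0 & \geq m+1\\
\text{(II)} & \leq-r & r,\ 1,\ 1,\ 2 & \geq m
\end{array}
\]
The twists always avoid the left column. In case (I) they avoid the right column, because $m>r$. In case (II) we have $(r,m)=(2,n)$ for odd $n$ and $(r,m)=(1,n/2)$ for even $n$. So they avoid the right column unless $n=4$. Outside the exceptional case, then, $H^i(\fD,\bT)\to H^i(\fD^\pm,\bT)$ is bijective for all $i$. Induction on the length of the Artinian algebra gives the equivalences.

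In the exceptional case $m=2$ and $I^+=(\zeta)$. Only the term $\cO(2)$ of $\bT$ contributes, through
\[
H^1_{(\zeta)}(D)_2=(D[\zeta^{-1}]/D)_2=\bC\cdot\zeta^{-1}.
\]
Hence $H^0(\fD,\bT)=H^0(\fD^+,\bT)$, and there is an exact sequence
\[
0\longrightarrow H^1(\fD,\bT)\longrightarrow H^1(\fD^+,\bT)\longrightarrow\bC .
\]
The last map sends the class of $g_1\in D[\zeta^{-1}]_2$ to its coefficient of $\zeta^{-1}$. This is its value at $w=a=b=0$, $\zeta=1$.
\end{proof}

\begin{Lemma}\label{lem:mono}
If $\Psibar_n$ is \'etale, then it is an open and closed immersion.
\end{Lemma}

\begin{proof}
The diagonal $\Delta\colon\cQ_n\to\cQ_n\times_{\MKSB_v}\cQ_n$ is \'etale. It is also finite, because both stacks are separated and Deligne--Mumford. So its degree is locally constant.

Let $\cW\subset\cW_n^{\lc}$ be the dense open locus where the elliptic surface $X$ is smooth. There $X$ is the minimal resolution of $Y$, the section is the exceptional curve, and the fibration is given by $|K_X|$. So $\Psibar_n$ is fully faithful on $\bC$-points of $\cW$, and $\Delta$ has degree one over $\cW\times_{\MKSB_v}\cW$. This open substack is dense, since both projections are \'etale. Hence $\Delta$ is an isomorphism. So $\Psibar_n$ is an \'etale monomorphism, that is, an open immersion. It is closed because $\cQ_n$ is proper.
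\end{proof}

\begin{theorem}\label{thm:open}
If $n\neq4$, then $\Psibar_n$ is an open and closed immersion.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibration}, the family $(\cX^{(0)},\cS^{(0)})$ over $(T,0)$ is universal. For each step, glue $\cU^{(i)}$ and $\fD$ along $\fD^-\cap\fD^+$. This gives an Artin stack $\fW$ with a divisor, both flat over $T$. By \eqref{eq:covers}, it contains $\cX^{(i)}$ and $\cX^{(i+1)}$ as open substacks. By \eqref{eq:glue} and Proposition~\ref{prop:window}, both restrictions
\[
\Df(\cX^{(i)}_0,\cS^{(i)}_0)\longleftarrow\Df(\fW_0)\longrightarrow\Df(\cX^{(i+1)}_0,\cS^{(i+1)}_0)
\]
are equivalences, where $\fW_0$ is deformed together with its divisor. So universality passes from $\cX^{(i)}$ to $\fW$, and from $\fW$ to $\cX^{(i+1)}$. Hence $\cY\to T$ is universal. By Theorem~\ref{thm:AH}, the map $T\to\MKSB_v$ is \'etale at $0$. We conclude by Lemma~\ref{lem:mono}.
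\end{proof}

\section{The case when \texorpdfstring{$n=4$}{n=4}}\label{sec:four}

In this section $n=4$, and $\cY$ denotes the covering stack attached to a point of $\cQ_4$. Let $o\in\cY$ be the point created by the last step. Near $o$, the stack $\cY$ is \'etale over $[\{g=0\}/\mu_2]$, where $g$ is a quadratic form in $w,a,b$. Let
\[
\tau\colon\Ext^1(\Omega_\cY,\cO_\cY)\longrightarrow\bC
\]
send a first order deformation with local equation $g+\epsilon g_1=0$ to $g_1(o)$. The proof of Theorem~\ref{thm:open} applies up to the very last restriction, which is described by the second part of Proposition~\ref{prop:window}. We obtain:
\begin{equation}\label{eq:tangent}
\text{the tangent map of $\Psibar_4$ is injective, and its image is $\ker\tau$.}
\end{equation}

\begin{Lemma}\label{lem:tau}
If the twisted curve has at most one node, then $\tau=0$.
\end{Lemma}

\begin{proof}
\emph{Suppose that all vertices are central.} Then $\cY$ is a complete intersection of degrees $(2,12)$ in $\sP(1,1,1,4,6)$. So $\omega_\cY=\cO(1)$ and $H^1(\omega_\cY)=0$, and $H^0(\omega_\cY^2)$ consists of the quadratic forms in $w,a,b$ modulo $g$. In any first order deformation, $w,a,b$ lift to sections of the relative dualizing sheaf. The value of $g$ on the lifts lies in $\epsilon H^0(\omega_\cY^2)$. So the lifts satisfy $g+\epsilon g_1=0$ for a quadratic form $g_1$. On an \'etale chart at $o$ they define an \'etale map to this hypersurface, and $g_1(o)=0$.

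\emph{Suppose that there is one non-central vertex.} Its degree $m/r$ is less than $2$. We have $\cY\setminus o=\cV^+\setminus\cS^+$, where $\cV^+\to\cV'$ is the weighted blow-up of Construction~\ref{con:step} and $f'\colon\cV'\to\bP^1$ has height $4$. The line bundle $f'^*\Omega_{\bP^1}\otimes\omega_{\cV'}$ is trivial. Let $\eta$ be a generator, viewed as a section of $\Omega_{\cV'}\otimes\omega_{\cV'}$.

We claim that $\eta$ extends across the exceptional component. By adjunction $\omega_\cN=\cO(m-r)$ on the chart $\cN$. Under this identification the generator $ds\wedge dx'/y'$ of $\omega_{\cV'}$ is a constant multiple of $b^{r-m}$ on $\{b\neq0\}$, as one sees on the slice $b=1$. So, up to a unit on $C^\circ$,
\[
\eta=b^{r-m}\,d(wb^r)=b^{2r-m-1}(b\,dw+rw\,db)\qquad\text{on }\{b\neq0\}.
\]
The right hand side is regular because $m<2r$. It has degree $m-r$ and is annihilated by the Euler vector field, so it is a section of $\Omega_\cN\otimes\omega_\cN$. We thus obtain $\eta\in H^0(\cY\setminus o,\Omega_\cY\otimes\omega_\cY)$.

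On the other hand, $\eta$ does not extend over $o$. The chart at $o$ is the $A_1$-singularity $\Spec\bC[p^2,pq,q^2]$, and the map to $\bP^1$ is $[p:q]$. So near $o$, the section $\eta$ is $p\,dq-q\,dp$ times a generator of $\omega_\cY$. This form is not in the module generated by $d(p^2)$, $d(pq)$ and $d(q^2)$, as one sees from the terms of lowest degree.

Hence $\eta$ gives a nonzero element in the kernel of
\[
H^1_o(\cY,\Omega_\cY\otimes\omega_\cY)\longrightarrow H^1(\cY,\Omega_\cY\otimes\omega_\cY).
\]
By local duality and Serre duality, this map is dual to the restriction from $\Ext^1(\Omega_\cY,\cO_\cY)$ to the space of invariant first order deformations of the $A_1$-singularity. That space is one-dimensional, and the restriction is $\tau$. So the displayed map is zero, and so is $\tau$.
\end{proof}

\begin{Lemma}\label{lem:euler}
At every point of $\cQ_4$ we have $\dim\Ext^1(\Omega_\cY,\cO_\cY)-\dim\Ext^2(\Omega_\cY,\cO_\cY)=38$.
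\end{Lemma}

\begin{proof}
The stack $\cY$ is reduced and lci, so $\Omega_\cY$ is its cotangent complex. The sheaves $\mathcal{E}xt^j(\Omega_\cY,\cO_\cY)$ vanish for $j\geq2$, and the one with $j=1$ is supported in dimension at most one. So $\Ext^i(\Omega_\cY,\cO_\cY)=0$ for $i\geq3$. The group with $i=0$ vanishes because $\MKSB_1$ is Deligne--Mumford.

The Euler characteristic of the tangent complex is constant in a flat proper lci family, and $\cQ_4$ is connected. So we may compute it for a complete intersection of degrees $(2,12)$ in $\sP(1,1,1,4,6)$. Put $\chi_j=\chi(\cO_\cY(j))=h^0(\cO_\cY(j))+h^0(\cO_\cY(1-j))$. By the Euler and conormal sequences, the Euler characteristic is
\[
3\chi_1+\chi_4+\chi_6-\chi_0-\chi_2-\chi_{12}=12+10+19-4-5-70=-38 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:four}
The morphism $\Psibar_4$ is an open and closed immersion.
\end{theorem}

\begin{proof}
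By \eqref{eq:tangent} it is unramified, so \'etale locally it is a closed immersion. At a point with at most one node, $\cQ_4$ is smooth by Theorem~\ref{thm:normal} and the tangent map is bijective by Lemma~\ref{lem:tau}. So $\Psibar_4$ is \'etale there. Hence its conormal sheaf is supported in codimension at least two in $\cQ_4$.

Now take any point of $\cQ_4$, and put $h=\dim\Ext^2(\Omega_\cY,\cO_\cY)$. By Theorem~\ref{thm:AH} and Lemma~\ref{lem:euler}, the complete local ring of $\MKSB_1$ at its image is $O/(e_1,\dots,e_h)$, where $O$ is a power series ring in $38+h$ variables. The complete local ring of $\cQ_4$ is a further quotient $O/J$. It is a complete intersection of dimension $38$ by Theorem~\ref{thm:normal}, so $J/J^2$ is free of rank $h$.

Let $I=J/(e_1,\dots,e_h)$. The conormal module $I/I^2$ is the cokernel of the map $(O/J)^h\to J/J^2$ given by the $e_i$. So its support is the zero locus of one determinant. A nonempty such locus has codimension at most one. Therefore $I/I^2=0$, and $I=0$. Thus $\Psibar_4$ is \'etale, and Lemma~\ref{lem:mono} applies.
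\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Singularities of \texorpdfstring{$\Pbar_n$}{Pn} and other components}\label{sec:examples}

\begin{Prop}\label{prop:sing}
The stack $\cQ_3$ is smooth, and the data with reducible base curve form a normal crossing divisor in it. The stack $\cQ_n$ is singular for $n\geq4$, and it is not log canonical for $n\geq22$.
\end{Prop}

\begin{proof}
Every leaf has degree greater than one, so for $n=3$ the dual tree is a chain. Each piece in the proof of Lemma~\ref{lem:h1} then has $\theta_Z<2$. By \eqref{eq:piece} we get $h=0$ in \eqref{eq:local}. So $\cQ_3$ is smooth over the stack of twisted curves, which proves the first claim.

For the other claims, attach $k$ leaves to $(\bP^1,\cO(n))$ by the formulas of Lemma~\ref{lem:curves}(I) with $t=0$. We use the following degrees:
\[
k=3:\ \ \tfrac43,\ \tfrac43,\ \tfrac43+(n-4);\qquad\qquad k=12:\ \ \tfrac{11}6,\ \dots,\ \tfrac{11}6,\ \tfrac{11}6+(n-22).
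\]
The inner component has degree zero. The bundle $L^6$ comes from a globally generated bundle on the coarse curve. So $A=0$ and a general $B$ give a stable datum, and $h^1(L^6)=0$. At each node $L^4$ has age $\frac13$ on the leaf, hence age $\frac23$ on the inner component. Its pushforward from the inner component is $\cO_{\bP^1}(-2k/3)$, so $h=2k/3-1$.

For $k=3$, the local model \eqref{eq:local} is a hypersurface $\phi_4A=0$. Both $\phi_4$ and $A$ vanish at our point, so this point is singular.

For $k=12$ we have $h=7$. Let $t_1,\dots,t_{12}$ be the smoothing parameters of the nodes on the chart $U$. The subgroups $\mu_2\subset\mu_6$ act trivially on $L^4$. So $L^4$ descends to a family of twisted curves with $\mu_3$-nodes and smoothing parameters $t_i^2$, and we may pull $\phi_4$ back from a versal deformation of the descended pair. There $h^1$ is constant along the smooth locus on which all nodes persist, so the matrix vanishes on that locus. Hence the entries of $\phi_4$ lie in $(t_1^2,\dots,t_{12}^2)$.

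Write $Z\subset M$ for the inclusion \eqref{eq:local}. The blow-up of $M$ along $\{t_1=\dots=t_{12}=0\}$ has log discrepancy at most $12-7\cdot2<0$ for the pair $(M,7Z)$. A normal complete intersection $Z$ of codimension $h$ in a smooth variety $M$ is log canonical only if $(M,hZ)$ is \cite{EM04}. So $\cQ_n$ is not log canonical at our point.
\end{proof}

We end by showing that the numerical invariants do not in general single out $\Pbar_n$.

\begin{EG}\label{eg:35}
Take a stable datum of height $21$ with two components, of degrees $\frac{53}3$ and $\frac{10}3$, with $A=0$ and $B$ general. Let $Z$ be the central component of the associated stable surface, and let $G\subset Z$ be the double curve. Both are coarse spaces of smooth stacks. The curve $G$ is the quotient of an elliptic curve by a group $\mu_3$ fixing the origin, so $G\cong\bP^1$. By \eqref{eq:volume},
\[
(K_Z+G)^2=\frac{19}{21}\cdot\frac{50}3+\frac73\Big(\frac{19}{21}-\frac7{10}\Big)=\frac{1089}{70}.
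\]
The form $B'$ of Construction~\ref{con:step} has degree $126$, with one zero of order $20$ and $106$ simple zeros. So $Z$ is birational to a minimal Weierstrass fibration of height $21-3=18$. As $Z$ has rational singularities, $h^1(\cO_Z)=0$ and $h^2(\cO_Z)=17$.

Glue two copies of $Z$ by the identity of $G$. The gluing preserves the different, so the result is a stable surface $Y'$ \cite[Theorem 5.13]{Kol13}. Using $0\to\cO_{Y'}\to\cO_Z^{\oplus2}\to\cO_G\to0$, we find
\[
K_{Y'}^2=\frac{1089}{35}=\frac{33^2}{35},\qquad p_g(Y')=34,\qquad q(Y')=0 .
\]
These are the invariants of a pseudo-elliptic surface of height $35$. But $Y'$ has two singular points of type $\frac1{21}(1,1)$, each lying on a single component. By Proposition~\ref{prop:stable}, it is not in $\Pbar_{35}$. By Theorem~\ref{thm:main}, the moduli stack of stable surfaces with these invariants is disconnected.
\end{EG}

\begin{thebibliography}{BHPS13}

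\bibitem[AB21]{AB21} K.~Ascher and D.~Bejleri, \emph{Moduli of weighted stable elliptic surfaces and invariance of log plurigenera}, Proc. Lond. Math. Soc. \textbf{122} (2021).

\bibitem[AB23]{AB23} K.~Ascher and D.~Bejleri, \emph{Smoothability of relative stable maps to stacky curves}, arXiv:2108.05324.

\bibitem[AH11]{AH11} D.~Abramovich and B.~Hassett, \emph{Stable varieties with a twist}, in: Classification of algebraic varieties, EMS Ser. Congr. Rep., 2011, 1--38.

\bibitem[AV02]{AV02} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[BFF+24]{BFF} D.~Bejleri, J.~Foster, A.~Fernandez Herrero, G.~Inchiostro, S.~Makarova and J.~Zhao, \emph{Moduli of elliptic surfaces of Kodaira dimension one fibered over rational curves}, arXiv:2407.05539.

\bibitem[BHPS13]{BHPS13} B.~Bhatt, W.~Ho, Zs.~Patakfalvi and C.~Schnell, \emph{Moduli of products of stable varieties}, Compos. Math. \textbf{149} (2013).

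\bibitem[CCK15]{CCK15} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. \textbf{363} (2015).

\bibitem[Che23]{Che23} J.~Chen, \emph{The minimal and next minimal volumes of normal KSBA stable surfaces with $p_g\geq2$}, arXiv:2308.01473.

\bibitem[CK12]{CK12} J.~A.~Christophersen and J.~O.~Kleppe, \emph{Comparison theorems for deformation functors via invariant theory}, arXiv:1209.3444.

\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004).

\bibitem[Hac04]{Hac04} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004).

\bibitem[HL15]{HL15} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Inc20]{Inc20} G.~Inchiostro, \emph{Moduli of Weierstrass fibrations with marked section}, Adv. Math. \textbf{375} (2020).

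\bibitem[ISZ25]{ISZ25} G.~Inchiostro, R.~Svaldi and J.~Zhao, \emph{Moduli of surfaces fibered in log Calabi--Yau pairs}, arXiv:2509.14145.

\bibitem[IZ25]{IZ25} G.~Inchiostro and J.~Zhao, \emph{Moduli of surfaces fibered in (log) Calabi--Yau pairs II: elliptic surfaces}, arXiv:2512.24017.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[KSB88]{KSB88} J.~Koll\'ar and N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988).

\bibitem[Liu17]{Liu17} W.~Liu, \emph{The minimal volume of log surfaces of general type with positive geometric genus}, arXiv:1706.03716.

\bibitem[LN02]{LN02} G.~La Nave, \emph{Explicit stable models of elliptic surfaces with sections}, arXiv preprint, 2002.

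\bibitem[Mir89]{Mir89} R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[Ols06]{Ols06} M.~Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. \textbf{253} (2006).

\bibitem[Ols07]{Ols07} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math. \textbf{143} (2007).

\bibitem[Tel00]{Tel00} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem[Tha96]{Tha96} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).

\end{thebibliography}

\end{document}
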